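\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GG}{{\mathcal G}}

\begin{document}

\title{Horocycle flows with and without minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the horocycle flow of a hyperbolic surface to have no minimal set. We determine, in coarse geometric terms, when the absence of minimal sets survives all small, or all, quasiconformal deformations. We also list, up to topological equivalence, the flows which occur on exceptional minimal sets.
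\end{abstract}

\maketitle

\section{Introduction}

A \emph{minimal set} of a flow is a nonempty closed invariant set in which every orbit is dense. On a noncompact space there may be none. Kulikov \cite{K} found a horocycle flow for which this happens. Matsumoto \cite{M} proved that it happens on every \emph{tight} surface, that is, on every open hyperbolic surface without cusps which is exhausted by compact subsurfaces whose boundary components are geodesics of bounded length. See also \cite{ADMV,GL}, and \cite{G} for variable curvature. The strongest sufficient condition known to us is due to Bellis \cite{B}. It asks that the injectivity radius have finite lower limit along quasi-minimizing rays.

In the opposite direction, Dal'Bo, Farre, Landesberg and Minsky \cite{DFLM} built a surface of the second kind with a minimal set which is neither a single orbit nor the whole nonwandering set. The description of minimal sets in general is stated as an open problem in \cite{SG2}. In this paper we replace the sufficient conditions by conditions which are also necessary.

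Throughout, $\Gamma$ is a nonelementary torsion free Fuchsian group and $\Sigma=\Gamma\backslash\HH$. The geodesic and horocycle flows on $T^1\Sigma$ are $g^t$ and $h^s$, and $v(t)$ is the base point of $g^tv$. Let $\Omega\subset T^1\Sigma$ be the set of vectors whose lifts point to the limit set. Orbits outside $\Omega$ are closed, and $\Omega=T^1\Sigma$ if $\Gamma$ is of the first kind. The \emph{Busemann function} of $v$ is
$$\beta_v(x)=\lim_{t\to\infty}\bigl(d(x,v(t))-t\bigr),\qquad x\in\Sigma .$$
It is either identically $-\infty$ or finite. In the latter case $v$ is a \emph{quasi-minimizer}.

\begin{definition}
Let $v$ be a quasi-minimizer.

(1) The function $\beta_v$ is \emph{maximal} if every Busemann function $\beta_u\geq\beta_v$ differs from $\beta_v$ by a constant.

(2) A real number $a$ is a \emph{delay} of $v$ if there are $v_n\to v$ and $t_n\to\infty$ such that $d(g^{t_n+a}v_n,g^{t_n}v)\to0$.
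\end{definition}

\begin{theorem}\label{A}
The horocycle orbit closure of a quasi-minimizer $v$ is minimal if and only if $\beta_v$ is maximal and $0$ is the only delay of $v$. It is then equal to $\{u\mid\beta_u=\beta_v\}$.

Hence, for $\Gamma$ not convex cocompact, $\Omega$ contains no minimal set if and only if every quasi-minimizer in $\Omega$ with maximal Busemann function has a nonzero delay.
\end{theorem}

Call a vector $v$ \emph{thick} if the injectivity radius at $v(t)$ tends to infinity as $t\to\infty$. The theorems of Matsumoto and Bellis are the case in which no quasi-minimizer is thick (Lemma \ref{thick}). Theorem \ref{A} covers more.

\begin{remark}\label{rem}
There are two surfaces of the first kind, without minimal sets, on which \emph{every} quasi-minimizer is thick. On the first, all finite Busemann functions are maximal. On the second, no quasi-minimizer has a nonzero delay.
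\end{remark}

Tightness is preserved by quasiconformal deformations. Our second result finds the weakest hypothesis of this kind. A \emph{$K$-deformation} of $\Sigma$ is a hyperbolic surface which is the image of $\Sigma$ under a $K$-quasiconformal homeomorphism. A minimal set is \emph{standard} if it is $\Omega$, a periodic orbit, or an orbit outside $\Omega$. An open surface of the first kind without cusps has no standard minimal set.

\begin{definition}
The \emph{speed} of $v\in T^1\Sigma$ is the supremum of the numbers $\lambda\geq0$ for which there is $C$ with
\begin{equation}\label{speed}
d(v(s),v(t))\geq\lambda|s-t|-C\qquad(s,t\geq0).
\end{equation}
Let $\lambda(\Sigma)\in[0,1]$ be the supremum of the speeds of the thick vectors of $\Omega$, or $0$ if there are none.
\end{definition}

\begin{theorem}\label{Bthm}
Let $K\geq1$.

(1) If $K^2\lambda(\Sigma)<1$, then no $K$-deformation of $\Sigma$ has a nonstandard minimal set.

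(2) If $K\lambda(\Sigma)>1$, then there are a $K$-deformation $\Sigma'$ of $\Sigma$ and $K_1>1$ such that every $K_1$-deformation of $\Sigma'$ has a closed nonperiodic horocycle orbit in its set $\Omega$.
\end{theorem}

Part (1) follows quickly from the theorem of Bellis. The main point is the converse (2).

\begin{corollary}\label{cor}
(1) All quasiconformal deformations of $\Sigma$ are free of nonstandard minimal sets if and only if $\lambda(\Sigma)=0$.

(2) All sufficiently small ones are free of them if and only if $\lambda(\Sigma)<1$.

(3) On an open dense subset of the Teichm\"uller space of $\Sigma$, the following are equivalent: there is a nonstandard minimal set; $\Omega$ contains a closed nonperiodic orbit; $\lambda=1$.
\end{corollary}

A tight surface has no thick vector of positive speed, so $\lambda=0$ for it.

Finally we identify the minimal sets themselves. A minimal set is \emph{exceptional} if it is neither $\Omega$ nor a single orbit. A \emph{Cantor section} of a flow $\varphi^t$ on $Z$ is a Cantor set $Y\subset Z$ such that, for some $\epsilon>0$, the map $(y,t)\mapsto\varphi^ty$ is a homeomorphism from $Y\times(-\epsilon,\epsilon)$ onto an open set. Two flows are \emph{topologically equivalent} if a homeomorphism carries the oriented orbits of one to those of the other.

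\begin{theorem}\label{C}
A flow on a locally compact metric space $Z$ is topologically equivalent to the horocycle flow on an exceptional minimal set of some hyperbolic surface if and only if it is minimal, it has a Cantor section, and $Z$ is not compact. The surface can be chosen of the first kind and without any closed horocycle orbit.
\end{theorem}

Section 2 fixes notation. Theorem \ref{A} is proved in Section 3, and Theorem \ref{Bthm} and its corollary in Section 4. In Section 5 we build surfaces from Bratteli diagrams. They are used in Section 6 for Theorem \ref{C} and in Section 7 for Remark \ref{rem}.

\section{Conventions}

We identify $T^1\HH$ with $PSL(2,\R)$. The flows $g^t$ and $h^s$ are the right multiplications by $A_t={\rm diag}(e^{t/2},e^{-t/2})$ and by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Distances between vectors come from a left invariant Riemannian metric.

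The space of horocycles is $\AAA=(\R^2\setminus\{0\})/\pm1$. A matrix $\tilde v$ \emph{lies over} the point $\tilde ve_1\in\AAA$, where $e_1=(1,0)$, and so does its projection $v\in T^1\Sigma$. Closed $h^s$-invariant subsets of $T^1\Sigma$ correspond to closed $\Gamma$-invariant subsets of $\AAA$, and $g^t$ corresponds to multiplication by $e^{t/2}$.

For $p=(a,c)\in\AAA$ put $\xi(p)=a/c\in\partial\HH$ and
\begin{equation}\label{bus}
B_p(x+iy)=\log\frac{(a-cx)^2+c^2y^2}{y}.
\end{equation}
If $\tilde v$ lies over $p$, then $B_p(z)=\lim(d(z,\tilde v(t))-t)$, and the limit is nonincreasing. Also $B_{\gamma p}(\gamma z)=B_p(z)$. Hence $\beta_v$ lifts to
$$\beta_p=\inf_{\gamma\in\Gamma}B_{\gamma p},\qquad\mbox{and}\qquad\beta_{e^{t/2}p}=\beta_p+t .$$
Since $B_p(i)=2\log|p|$, the function $\beta_p$ is finite exactly when $\Gamma p$ stays away from $0$. We then call $p$ \emph{nonhorocyclic}. This is never the case if $\xi(p)$ is fixed by a hyperbolic element.

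We use the following classical facts \cite{E}, \cite[Chapter V]{D}. Vectors outside $\Omega$ are quasi-minimizers and have closed orbits. The orbit of $v\in\Omega$ is dense in $\Omega$ if and only if $v$ is not a quasi-minimizer. It is periodic if and only if a lift of $v$ points to a parabolic fixed point. The set $\Omega$ contains a quasi-minimizer if and only if $\Gamma$ is not convex cocompact. It follows that \emph{every minimal set consists of quasi-minimizers, except for $\Omega$ in the convex cocompact case}.

\section{Nonhorocyclic points}

The first lemma is a version of the step from Lemma 4.2 to Lemma 4.1 in \cite{M}. Delays play the role of the slacks of \cite{FLM2}.

\begin{lemma}\label{delay}
Let $v$ be a quasi-minimizer over $p$. Then $a$ is a delay of $v$ if and only if $e^{a/2}p\in\overline{\Gamma p}$.
\end{lemma}

\begin{proof}
Let $a$ be a delay. There are lifts $\tilde v_n\to\tilde v$, elements $\gamma_n\in\Gamma$ and matrices $\epsilon_n\to I$ with $\gamma_n\tilde vA_{t_n}=\tilde v_nA_{t_n+a}\epsilon_n$. Write $\epsilon_ne_1=(x_n,y_n)$. Then
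$$\gamma_np=\tilde v_n\,(e^{a/2}x_n,\ e^{-t_n-a/2}y_n)\to e^{a/2}p .$$
Conversely, if $h^{s_n}v\to g^av$, put $v_n=g^{-a}h^{s_n}v$. Then $v_n\to v$, and for each $n$ we have $d(g^{t+a}v_n,g^tv)\to0$ as $t\to\infty$.
\end{proof}

Next we show that Busemann functions detect the rays of $\AAA$ which an orbit closure meets. Part (1) is the semicontinuity argument of \cite{FLM1}. The number $H$ is known in metric geometry as a detour cost; see \cite{W}.

\begin{lemma}\label{detour}
Let $p,q$ be nonhorocyclic, and let $H=\sup(\beta_p-\beta_q)$.

(1) If $q\in\overline{\Gamma p}$, then $\beta_q\geq\beta_p$.

(2) If $H<\infty$, then $e^{H/2}q\in\overline{\Gamma p}$.
\end{lemma}

\begin{proof}
The condition $B_{p'}\geq\beta_p$ on $p'$ is closed and $\Gamma$-invariant. This gives (1).

For (2), conjugate $\Gamma$ so that $q=e_1$. Then
$$\beta_p(ie^t)\leq B_q(ie^t)+H=H-t.$$
By (\ref{bus}), for each $t>0$ there is $(a_t,c_t)\in\Gamma p$ with
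$$a_t^2+e^{2t}c_t^2\leq e^{H+1/t}.$$
As $t\to\infty$ these points accumulate at some $(a,0)$ with $|a|\leq e^{H/2}$. We have $a\neq0$ because $p$ is nonhorocyclic. By (1), $\beta_q+2\log|a|\geq\beta_p$, so $|a|=e^{H/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $v$ lie over $p$, and put $X=\overline{\Gamma p}$.

Suppose that $X$ is minimal. Lemma \ref{detour}(1), applied in both directions, gives $\beta_q=\beta_p$ for all $q\in X$. Therefore
\begin{equation}\label{once}
X\mbox{ meets each ray $\R_+q$ at most once,}
\end{equation}
and $0$ is the only delay. If $\beta_q\geq\beta_p$, then $H\leq0$ in Lemma \ref{detour}, so $e^{H/2}q\in X$ and $\beta_q+H=\beta_p$. Thus $\beta_p$ is maximal. If $\beta_q=\beta_p$, then $H=0$ and $q\in X$.

Conversely, assume the two conditions and let $q\in X$. Then $\beta_q\geq\beta_p$, so $\beta_q=\beta_p+a$ for a constant $a$. Lemma \ref{detour}(2), with $p$ and $q$ exchanged, gives $e^{a/2}p\in\overline{\Gamma q}\subset X$. So $a$ is a delay, $a=0$, and $p\in\overline{\Gamma q}$. Hence $X$ is minimal.

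The last assertion follows from the end of Section 2.
\end{proof}

The next lemma is due to Bellis \cite{B}. We include a short proof.

\begin{lemma}\label{thick}
A quasi-minimizer with nonperiodic horocycle orbit and with no nonzero delay is thick.
\end{lemma}

\begin{proof}
Take the lift $\tilde v=I$, so that $p=e_1$ and $\tilde v(t)=ie^t$. No nontrivial element of $\Gamma$ fixes $\infty$. If $v$ is not thick, there are $t_n\to\infty$ and nontrivial $\gamma_n=\left(\begin{smallmatrix}a_n&b_n\\c_n&d_n\end{smallmatrix}\right)\in\Gamma$ such that the matrices
$$M_n=A_{-t_n}\gamma_nA_{t_n}=\begin{pmatrix}a_n&b_ne^{-t_n}\\c_ne^{t_n}&d_n\end{pmatrix}$$
are bounded. Then $0\neq c_n\to0$, and discreteness forces $|b_n|\to\infty$.

Replace $t_n$ by $\frac12\log|b_n/c_n|$. It still tends to infinity, and the norm of $M_n$ does not increase. The off-diagonal entries of $M_n$ now have equal moduli, and the same holds for each power of $M_n$. As $M_n$ is not elliptic, we may replace it by its first power outside a fixed small neighbourhood of $I$, and change $\gamma_n$ accordingly.

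Along a subsequence, $M_n\to\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\neq\pm I$ with $|b|=|c|$ and $|a+d|\geq2$. We have $\gamma_np\to(a,0)$ and $\gamma_n^{-1}p\to(d,0)$. These limits are nonzero, so $|a|=|d|=1$ by Lemma \ref{delay}. Thus $a=d=\pm1$ and $bc=0$. Hence $b=c=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Bthm}}

Let $f:\Sigma\to\Sigma'$ be $K$-quasiconformal, with lift $\tilde f$ to $\HH$. By \cite[Theorem 11.2]{V},
\begin{equation}\label{qi}
d(\tilde fz,\tilde fz')\leq K\bigl(d(z,z')+\log4\bigr).
\end{equation}
The same holds for $\tilde f^{-1}$, and therefore for $f$ and $f^{-1}$. By the Morse lemma, $\tilde f$ sends each geodesic segment or ray to within Hausdorff distance $M=M(K)$ of the one with the same ends.

Given a ray $\tilde v[0,\infty)$, let $\tilde v'[0,\infty)$ be the ray with the same ends as its image. We call $v'$ the \emph{transport} of $v$. Let $\tilde v'(\phi(t))$ be the point of this ray nearest to $\tilde f\tilde v(t)$. The function $\phi$ is continuous and maps $[0,\infty)$ onto itself, and
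\begin{equation}\label{phi}
d(\tilde f\tilde v(t),\tilde v'(\phi(t)))\leq M,\qquad
|\phi(s)-\phi(t)|\leq d(\tilde f\tilde v(s),\tilde f\tilde v(t)).
\end{equation}

\begin{lemma}\label{transport}
Transport preserves thickness and membership in $\Omega$, and divides the speed by at most $K^2$. In particular $\lambda(\Sigma')\geq K^{-2}\lambda(\Sigma)$.
\end{lemma}

\begin{proof}
The map $\tilde f$ conjugates the two groups and matches their limit sets. By (\ref{qi}), an element which moves $z$ far has a conjugate which moves $\tilde fz$ far. This proves the first two claims. If $v$ satisfies (\ref{speed}), then up to additive constants
$$d\bigl(v'(\phi(s)),v'(\phi(t))\bigr)\geq K^{-1}\lambda|s-t|\geq K^{-2}\lambda|\phi(s)-\phi(t)|.\qedhere$$
\end{proof}

If $\Sigma'$ has a nonstandard minimal set, its vectors are thick by Theorem \ref{A} and Lemma \ref{thick}. Quasi-minimizers have speed $1$, so $\lambda(\Sigma')=1$. Lemma \ref{transport}, applied to $f^{-1}$, gives $\lambda(\Sigma)\geq K^{-2}$. This proves part (1).

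For part (2) we shall make one ray a faster route than any path which leaves it. In the next two lemmas $v$ is thick and has positive speed, and $R=\tilde v[0,\infty)$.

\begin{lemma}\label{sep}
For each $E$, only finitely many $\gamma\in\Gamma$ satisfy $d(R,\gamma R)\leq E$. For $T$ large, distinct translates of $\tilde v[T,\infty)$ are at least $E$ apart.
\end{lemma}

\begin{proof}
Suppose that $d(\tilde v(s),\gamma\tilde v(t))\leq E$ with $\gamma\neq1$. By (\ref{speed}), $|s-t|$ is bounded. So $\gamma$ moves $\tilde v(t)$ a bounded distance. By thickness $t$ is bounded, and then so is $s$. Both claims follow.
\end{proof}

\begin{lemma}\label{closed}
Let $0<\theta<1$, let $C,D>0$, and put $L=2(C+2D)/(1-\theta)$. Assume the following.

(a) Distinct translates of $R$ are at least $L+2D$ apart.

(b) If a geodesic segment $\sigma$ stays at distance at least $D$ from $\Gamma R$, and its ends are within $D$ of translates of $\tilde v(s)$ and $\tilde v(t)$, then $|s-t|\leq\theta|\sigma|+C$.

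Then the horocycle orbit of $v$ is closed and not periodic.
\end{lemma}

\begin{proof}
Let $\tilde v$ lie over $p$. It suffices to show that for each $A$ only finitely many $\gamma$ satisfy $B_p(\gamma\tilde v(0))<A$. Indeed, only finitely many $\gamma^{-1}p$ then lie in any bounded set.

For such a $\gamma$, choose $T$ so that the segment from $\gamma\tilde v(0)$ to $\tilde v(T)$ is shorter than $T+A$. The closed $D$-neighbourhoods of the translates of $R$ are convex and at least $L$ apart. Suppose that the segment meets those of $\gamma_0R,\dots,\gamma_mR$, in this order, where $\gamma_0=\gamma$ and $\gamma_m=1$. It meets the $j$-th one in a subsegment whose ends are within $D$ of points $\gamma_j\tilde v(s_j)$ and $\gamma_j\tilde v(t_j)$, with $s_0=0$ and $t_m=T$. Let $L_1,\dots,L_m\geq L$ be the lengths of the gaps between these subsegments. Then
$$T+A>\sum_{j=0}^m(t_j-s_j-2D)+\sum_{j=1}^mL_j .$$
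On the other hand, (b) gives
$$T=\sum_{j=0}^m(t_j-s_j)+\sum_{j=1}^m(s_j-t_{j-1})\leq\sum_{j=0}^m(t_j-s_j)+\sum_{j=1}^m(\theta L_j+C).$$
Subtracting, we get
$$A+2D>\sum_{j=1}^m\bigl((1-\theta)L_j-C-2D\bigr)\geq\frac{1-\theta}2\sum_{j=1}^mL_j .$$
So $m$ and all the $L_j$ are bounded in terms of $A$. By Lemma \ref{sep}, the elements $\gamma_{j-1}^{-1}\gamma_j$ lie in a finite set, and hence so does $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}(2)]
Choose a thick $v\in\Omega$ which satisfies (\ref{speed}) with some $\lambda>1/K$ and some constant $C_0$. Choose $\eta<\pi/2$ close to $\pi/2$, $K_1>1$ close to $1$, and $r$ large, so that
$$\theta=\frac{K_1^2\,\kappa\coth(r/2)}{\lambda}<1,\qquad\mbox{where }\ \kappa=\frac{\pi}{2K\eta}.$$
Replacing $v$ by $g^Tv$ does not change $\lambda$ or $C_0$. By Lemma \ref{sep} we may thus assume that the translates of $R$ are at least $E$ apart, with $E$ as large as we wish. \emph{All the constants below depend only on $K,K_1,\eta,r,\lambda,C_0$, and not on $E$.}

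\medskip
\emph{The deformation.} It is a quasiconformal form of grafting along $R$. Use the band model $\{x+iy\mid|y|<\pi/2\}$ of $\HH$, with metric $|dz|/\cos y$ and $\tilde v(t)=t$. The half strip $U=\{x>0,\ |y|<\eta\}$ lies within $W=\int_0^\eta dy/\cos y$ of $R$. For $E>2W+1$ its translates are disjoint and $\Gamma\overline U$ is closed.

Take the $\Gamma$-invariant Beltrami coefficient which equals that of $x+iy\mapsto x+iKy$ on $U$ and vanishes off $\Gamma U$. It defines a $K$-quasiconformal map $f:\Sigma\to\Sigma'$, whose lift $\tilde f$ is conformal off $\Gamma\overline U$.

The map $x+iy\mapsto\tilde f(x+iy/K)$ is holomorphic on $\{x>0,\ |y|<K\eta\}$, and $z\mapsto\sinh\kappa z$ maps this domain conformally onto the right half plane. By the Schwarz--Pick lemma,
$$d(\tilde f\tilde v(s),\tilde f\tilde v(t))\leq\Bigl|\log\frac{\sinh\kappa s}{\sinh\kappa t}\Bigr|\qquad(s,t>0).$$
Using this for parameters at least $1$, and (\ref{qi}) on $[0,1]$, we obtain
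\begin{equation}\label{fast}
d(\tilde f\tilde v(s),\tilde f\tilde v(t))\leq\kappa|s-t|+C_1\qquad(s,t\geq0).
\end{equation}

Now let $f_1:\Sigma'\to\Sigma''=\Gamma''\backslash\HH$ be any $K_1$-quasiconformal map, and put $F=f_1f$. Let $v''$ be the transport of $v$ by $F$, with ray $R''$ and function $\phi$. Let $M$ be a Morse constant for $KK_1$. By Lemma \ref{transport}, $v''$ is thick, has positive speed, and points to the limit set. By (\ref{qi}), (\ref{phi}) and (\ref{fast}),
\begin{equation}\label{fast2}
|\phi(s)-\phi(t)|\leq K_1\kappa|s-t|+C_2 .
\end{equation}
We check that Lemma \ref{closed} applies to $v''$.

\medskip
\emph{Condition (b).} The set $\tilde F(\overline U)$ lies within $W'=KK_1(W+\log4)+M$ of $R''$. Put
$$D=W'+M+K_1(r+\log4).$$
Let $\sigma$ be a segment at distance at least $D$ from $\Gamma''R''$, whose ends $z_1,z_2$ are within $D$ of translates of $\tilde v''(\phi(s))$ and $\tilde v''(\phi(t))$. Let $\sigma'$ be the segment from $\tilde f_1^{-1}z_1$ to $\tilde f_1^{-1}z_2$. Then $\tilde f_1\sigma'$ lies within $M$ of $\sigma$. By (\ref{qi}), $\sigma'$ stays at distance at least $r$ from $\tilde f(\Gamma\overline U)$.

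Thus $\tilde f^{-1}$ is holomorphic on the open ball of radius $r$ about each point of $\sigma'$. By the Schwarz--Pick lemma, it expands lengths along $\sigma'$ by a factor of at most $\coth(r/2)$. Hence
$$d(\tilde F^{-1}z_1,\tilde F^{-1}z_2)\leq\coth(r/2)\,|\sigma'|\leq K_1\coth(r/2)\,(|\sigma|+\log4).$$
The points $\tilde F^{-1}z_1$ and $\tilde F^{-1}z_2$ are within $KK_1(D+M+\log4)$ of translates of $\tilde v(s)$ and $\tilde v(t)$. So (\ref{speed}) gives
$$\lambda|s-t|\leq K_1\coth(r/2)\,|\sigma|+C_3 .$$
With (\ref{fast2}) this yields $|\phi(s)-\phi(t)|\leq\theta|\sigma|+C_4$. Since $\phi$ is onto, (b) holds with $C=C_4$.

\medskip
\emph{Condition (a).} The translates of $R''$ are at least $E/(KK_1)-\log4-2M$ apart. As $\theta$, $D$ and $C_4$ do not depend on $E$ or on $f_1$, (a) holds for every $f_1$ once $E$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (1) and (2) are immediate from Theorem \ref{Bthm}. For (3), the set $\{\lambda<1\}$ is open by Lemma \ref{transport}, and all three statements fail on it. Let $O$ be the interior of the set of surfaces with a closed nonperiodic orbit in $\Omega$. All three statements hold on $O$. By Theorem \ref{Bthm}(2), $O$ is dense in $\{\lambda=1\}$. So $O\cup\{\lambda<1\}$ is open and dense.
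\end{proof}

\section{Surfaces built from diagrams}

The idea of controlling orbit closures by prescribing the efficiency of the routes to infinity comes from \cite{FLM2,DFLM}. We need a version which allows an arbitrary pattern of routes and creates no other quasi-minimizers.

By a \emph{diagram} we mean an ordered Bratteli diagram with costs. It has finite vertex sets $V_0,V_1,\dots$, where $V_0$ is one point, the root, and finitely many edges from $V_n$ to $V_{n+1}$ for each $n$. The edges entering each vertex are linearly ordered. Each edge has a cost, $0$ or $1$. Every vertex has an outgoing edge, and every vertex but the root has an incoming edge of cost $0$.

Let $\PP$ be the compact space of infinite paths from the root. Let $c(\rho)$ be the total cost of $\rho\in\PP$, and put $\PP_f=\{c<\infty\}$. Two paths are \emph{cofinal} if they eventually agree. Cofinal paths are ordered by the last edges at which they differ.

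\begin{proposition}\label{model}
For each diagram there are an open surface $\Sigma$ of the first kind without cusps, a point $\tilde o\in\HH$ over $o\in\Sigma$, and a continuous map $q:\PP\to\AAA$ with $\xi\circ q$ injective, which have the properties below. For $\rho\in\PP_f$, put $p(\rho)=e^{c(\rho)/2}q(\rho)$. Let $v_\rho\in T^1\Sigma$ be the projection of the vector over $p(\rho)$ whose geodesic passes through $\tilde o$.

(1) The nonhorocyclic points of $\AAA$ are the points $t\gamma p(\rho)$ with $t>0$, $\gamma\in\Gamma$, $\rho\in\PP_f$. Moreover $\beta_{p(\rho)}(o)\geq-1$, and all quasi-minimizers are thick.

(2) If $\rho<\rho'$ are cofinal paths in $\PP_f$, then $v_{\rho'}=h^sv_\rho$ for some $s>0$. In particular $\Gamma p(\rho)=\Gamma p(\rho')$.

(3) Let $\rho_n,\rho\in\PP_f$ and $\gamma_n\in\Gamma$, and suppose that $\gamma_np(\rho_n)\to tp(\rho)$ with $t>0$. Then for large $n$ we have $\gamma_np(\rho_n)=p(\rho_n')$, where $\rho'_n$ is cofinal with $\rho_n$, and $\rho_n'\to\rho$.
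\end{proposition}

\begin{proof}
\emph{Step 1: a weighted graph.} We turn the diagram into an oriented trivalent ribbon graph $\GG$. Replace each vertex by three successive parts: a planar binary tree in which the incoming edges merge, in increasing order from left to right; one edge; and a binary tree which branches into the outgoing edges. At the root the first tree is absent. There we call the initial vertex $o$ and attach a loop to it.

Next replace the middle of each edge, other than the loop, by a \emph{fence}. This is a pair of parallel edges, one of which is called \emph{slow}. Choose the cyclic orders so that the two adjacent edges lie on opposite sides of the circle formed by the pair. Finally erase the bivalent vertices. A boundary curve of the thickened graph which reaches a fence goes round it and returns by the same edge. Hence all boundary curves are closed.

The edges other than the slow ones and the loop are \emph{ordinary}. Give the cost of each edge of the diagram to the ordinary edge of its fence, and cost $0$ to the other ordinary edges. An \emph{ordinary step} traverses an ordinary edge forwards. Every other step is \emph{bad}. The infinite ordinary paths from $o$ correspond to $\PP$. Each vertex can be reached from $o$ by an ordinary path of cost at most $1$.

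Number the vertices $x_0=o,x_1,\dots$ so that each edge but the loop increases the index, and put $\tau(x_j)=100j^2$. An edge $e$ from $x$ to $y$ gets the weight
$$w(e)=\tau(y)-\tau(x)+c(e)\ \mbox{ if ordinary},\qquad w(e)=2(\tau(y)-\tau(x))\ \mbox{ if slow}.$$
The loop gets weight $100$. An edge ending at $x_j$ has weight at least $100j$, so $\sum_e\exp(-w(e))<4\exp(-100)$.

The \emph{loss} of a path is its total weight minus the increase of $\tau$ along it. An ordinary step loses its cost. A bad step loses at least $100$, and only finitely many bad steps lose less than a given amount.

\medskip
\emph{Step 2: the surface.} Give each edge the length $w(e)+\log(4/3)$. For a vertex $x$, draw its three half edges in $\HH$ at angles $2\pi/3$. Let $P_x$ be the region bounded by the three geodesics perpendicular to them at their tips. These sides are far apart, and their mutual distances tend to infinity as $x$ leaves finite sets. Gluing the $P_x$ according to $\GG$ gives a complete surface $\Gamma_0\backslash\HH$ which retracts onto $\GG$.

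The preimage of $\GG$ is a tree $\tilde\GG$, whose ends form a Cantor set in $\partial\HH$. Let $\tilde S$ be the convex hull of this set. It contains $\tilde\GG$ in its interior. Put $S=\Gamma_0\backslash\tilde S$. Each $S\cap P_x$ is compact. The components $b_1,b_2,\dots$ of $\partial S$ correspond to the boundary curves of the ribbon graph, so they are closed geodesics.

Glue to $b_j$ a compact hyperbolic surface $W_j$, the \emph{cap}, whose boundary is one geodesic of length $|b_j|$ with an embedded collar of width $|b_j|+j$. Such a cap exists. Take a closed surface with a simple closed geodesic of that length. Cyclic subgroups of surface groups are separable \cite{S}, so in some finite cover the geodesic has a lift of the same length with so wide a collar. Cut along this lift, take a component, and close its second boundary curve, if there is one, with a one-holed torus.

Let $\Sigma=\Gamma\backslash\HH$ be the resulting complete surface. The stabilizer of $\tilde S$ in $\Gamma$ is $\Gamma_0$. Distinct translates of $\tilde S$ are at least $2$ apart, so they have no common ideal point.

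A geodesic arc which enters and leaves $W_j$ crosses the collar twice. It is therefore longer, by at least $j$, than the distance between its ends. Hence minimizing segments between points of $S$ stay in $S$. For a ray $u$ from $o$, the nondecreasing function $t-d(o,u(t))$ rises by at least $j$ at each passage through $W_j$. Call its limit the \emph{defect} of the ray. A ray of defect at most $k$ is proper and meets only caps $W_j$ with $j\leq k$. Since these are compact,
\begin{equation}\label{caps}
\mbox{a ray from $o$ of defect at most $k$ stays in $S$ after some time $T(k)$.}
\end{equation}

\medskip
\emph{Step 3: distances.} Fix a lift $\tilde o$ of $o$. Consider a reduced path in $\tilde\GG$ with vertices $z_0=\tilde o,z_1,\dots$ and successive weights $w_1,w_2,\dots$. We claim that
\begin{equation}\label{sum}
d(\tilde o,z_n)=\log\tfrac43+\sum_{k=1}^n(w_k+\epsilon_k),\qquad|\epsilon_k|\leq10(e^{-w_{k-1}}+e^{-w_k}),
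\end{equation}
where $\epsilon_1=0$ and $\epsilon_k$ depends only on the first $k$ steps.

Indeed, by induction the angle $\alpha_k=\angle z_0z_kz_{k+1}$ is obtuse and within $2e^{-w_k}$ of $2\pi/3$. For if $\alpha_{k-1}$ is obtuse, then $\angle z_0z_kz_{k-1}$ is less than the angle of parallelism of the $k$-th edge. By the law of cosines, a triangle with long sides $a,b$ enclosing an obtuse angle $\alpha$ has third side
$$a+b+\log\sin^2(\alpha/2)+O(e^{-2a}+e^{-2b}).$$
As $\sin^2(\pi/3)=3/4$, the claim follows. The same angle estimate shows that the $z_k$ lie within a uniform distance of the geodesic joining the ends of the path.

A path of loss $L$ has at most $L/100$ bad steps, and between them it repeats no edge of $\GG$. So $\sum|\epsilon_k|\leq(L+1)/2$. If $L$ is the loss up to $z_n$, we obtain
\begin{equation}\label{loss}
\tau(z_n)+L/2-1\leq d(\tilde o,z_n)\leq\tau(z_n)+3L/2+1 .
\end{equation}
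Since minimizing segments stay in $S$, every vertex $x$ of $\GG$ satisfies
\begin{equation}\label{height}
\tau(x)-1\leq d(o,x)\leq\tau(x)+3 .
\end{equation}

For $\rho\in\PP$, let $(z_n)$ be the vertices of its lift from $\tilde o$, and let $\xi_\rho$ be their limit. Define $q(\rho)$ by
$$\xi(q(\rho))=\xi_\rho,\qquad B_{q(\rho)}(\tilde o)=\log\tfrac43+\sum_{k\geq1}\epsilon_k .$$
Here $w_k\geq100k$, so the series converges uniformly and $q$ is continuous. For $\rho\in\PP_f$ we have
\begin{equation}\label{norm}
B_{p(\rho)}(z)=\lim_{n\to\infty}\bigl(d(z,z_n)-\tau(z_n)\bigr).
\end{equation}
This holds at $z=\tilde o$ by (\ref{sum}), and then for all $z$ because $z_n\to\xi_\rho$.

\medskip
\emph{Step 4: proof of (1).} By (\ref{caps}), the endpoint of a quasi-minimizer is a translate of an end of $\tilde\GG$. By (\ref{loss}) and (\ref{height}), the ray from $\tilde o$ to such an end is a quasi-minimizer exactly when the reduced path to that end has finite loss. Such a path is eventually ordinary and has finite cost. So its end is a $\Gamma_0$-translate of some $\xi_\rho$ with $\rho\in\PP_f$. This identifies the nonhorocyclic points. Formulas (\ref{norm}) and (\ref{height}) give $\beta_{p(\rho)}(o)\geq-1$.

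Consider a geodesic loop of length at most $k$ based in $S$. If it leaves $S$, it meets one of $W_1,\dots,W_k$. Otherwise it crosses some $P_x$ from one side to another, and only finitely many $x$ allow this. In both cases its base point lies in a compact set depending only on $k$. So all quasi-minimizers are thick, and in particular there are no cusps. The endpoints of quasi-minimizers lie in a countable union of Cantor sets, which contains no interval. Hence $\Gamma$ is of the first kind.

\medskip
\emph{Step 5: proof of (2).} Let $\gamma\in\Gamma_0$ carry a tail of the lift of $\rho'$ into the lift of $\rho$. By (\ref{norm}), $\gamma p(\rho')=p(\rho)$. Normalize this point to be $e_1$. Then $v_\rho$ and $v_{\rho'}$ lift to the upward vectors at ${\rm Re}\,\tilde o+i$ and ${\rm Re}\,\gamma\tilde o+i$.

The two lifted paths merge at a vertex, which the first enters from the left and the second from the right. The perpendicular bisectors of the two entering edges bound disjoint Euclidean half discs. The left one contains $\tilde o$ and the right one contains $\gamma\tilde o$. So ${\rm Re}\,\tilde o<{\rm Re}\,\gamma\tilde o$, as required.

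\medskip
\emph{Step 6: proof of (3).} The ray from $\tilde o$ to $\gamma_n\xi_{\rho_n}$ has defect
$$B_{\gamma_np(\rho_n)}(\tilde o)-\beta_{p(\rho_n)}(o),$$
which is bounded above by (1). These rays converge to the ray from $\tilde o$ to $\xi_\rho$, which lies in the interior of $\tilde S$. By (\ref{caps}), they lie entirely in $\tilde S$ for large $n$. Then $\tilde S$ and $\gamma_n\tilde S$ share an ideal point, so $\gamma_n\in\Gamma_0$.

Let $\omega_n$ be the reduced path from $\tilde o$ to $\gamma_n\xi_{\rho_n}$. These paths converge to the lift of $\rho$. Their losses are bounded, by (\ref{loss}) and (\ref{norm}). Hence their bad steps occur at bounded values of $\tau$. Since weight equals increase of $\tau$ plus loss, the bad steps occur among a bounded number of initial steps. For large $n$ these initial steps are those of $\rho$, so there are no bad steps at all. Thus $\omega_n$ is the lift of a path $\rho_n'\in\PP$ cofinal with $\rho_n$, and $\rho_n'\to\rho$. Finally (\ref{norm}) gives $\gamma_np(\rho_n)=p(\rho_n')$.
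\end{proof}

\section{Proof of Theorem \ref{C}}

We begin with necessity. Let $X\subset\AAA$ correspond to an exceptional minimal set. Its points are nonhorocyclic, and $\xi$ is injective on $X$ by (\ref{once}). The set $\xi(X)$ lies in the limit set and misses the hyperbolic fixed points, which are dense in it. So $\xi(X)$ contains no interval, and $X$ is totally disconnected. An isolated point of $X$ would have an open orbit, which would be all of $X$; so there is none. A small compact open subset of $X$ is therefore a Cantor set. Lifting it by a local section of $PSL(2,\R)\to\AAA$ gives a Cantor section.

Normalize a point $p\in X$ to be $e_1$. As $p$ is not isolated in $\Gamma p$, there are $(a_n,c_n)\in\Gamma p$ with $0\neq c_n\to0$. By (\ref{bus}),
$$\beta_p(a_n/c_n+i)\leq\log c_n^2\to-\infty .$$
The points $a_n/c_n+i$ lie on the horocycle of $p$. Thus the continuous function $\beta_p$ is unbounded on the projection of the minimal set to $\Sigma$, and the minimal set is not compact.

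\medskip
For sufficiency, let $\varphi^t$ be a minimal flow on a noncompact $Z$, with a Cantor section $Y$. Let $r:Y\to(0,\infty]$ be the first return time. It is lower semicontinuous because $Y$ is compact, and upper semicontinuous because the flow box is open. The same holds for the backward return time. So $U=\{r<\infty\}$ is open, and the return map $\Phi$ is a homeomorphism from $U$ onto an open subset of $Y$.

\begin{lemma}\label{recon}
Two minimal flows with Cantor sections whose return maps are conjugate are topologically equivalent.
\end{lemma}

\begin{proof}
Identify the sections, and let $r,r'$ be the two return times. The map $(y,t)\mapsto\varphi^ty$ is a local homeomorphism from $Y\times\R$ onto $Z$. It presents $Z$ as the quotient by the relations $(y,t+r(y))\sim(\Phi y,t)$. The second flow is described in the same way by $r'$.

For $y\in U$, map $[0,r(y)]$ onto $[0,r'(y)]$ with slope $1$ on the initial and final intervals of length $\min(r(y),r'(y))/3$, and affinely in between. On half orbits which do not return, use slope $1$. Concatenating these maps along the orbit of $y\in Y$ gives an increasing homeomorphism $\psi_y$ of $\R$ with $\psi_y(0)=0$. It depends continuously on $y$, because the forward and backward return times of both flows are continuous with values in $(0,\infty]$. The homeomorphism $(y,t)\mapsto(y,\psi_y(t))$ matches the two equivalence relations.
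\end{proof}

The next lemma is the tower construction of Herman, Putnam and Skau \cite{HPS}; see \cite{GGS} for partial homeomorphisms.

\begin{lemma}\label{tower}
There are a diagram and a homeomorphism $Y\cong\PP$ which carries the ordered orbits of $\Phi$ to the ordered cofinality classes.
\end{lemma}

\begin{proof}
Exhaust $U$ by compact open sets $\emptyset=U_0\subset U_1\subset\cdots$. No point has all its forward iterates in one $U_n$. Otherwise its forward orbit under the flow would be relatively compact, and its $\omega$-limit set would be a nonempty compact invariant subset of $Z$. By compactness, the orbits of $\Phi|_{U_n}$ are finite chains of bounded length.

Group these chains by their itineraries through a finite clopen partition of $Y$. This gives finitely many towers with clopen floors. For $n=0$ use the trivial partition. For $n\geq1$ use one of mesh less than $1/n$ which refines the floors of level $n-1$. Each tower of level $n$ then runs through a definite sequence of towers of level $n-1$.

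Take the towers as vertices and these passages, in their order, as edges. The paths from the root to a tower correspond, in order, to its floors. Nested floors shrink to points, so $\PP\cong Y$. Two points are cofinal exactly when they lie in one chain of some level, that is, in one orbit of $\Phi$, and the orders agree.
\end{proof}

Give all edges of this diagram cost $0$, and apply Proposition \ref{model}. Then $p=q$ is continuous on $\PP=\PP_f$. Put $X=\Gamma p(\PP)$.

By (1), a point of $\overline X$ is nonhorocyclic, so it has the form $t\gamma p(\rho)$. By (3), $t=1$. Hence $X$ is closed. Again by (3), $p(\PP)$ is open in $X$, and $\Gamma p(\rho)$ meets $p(\PP)$ only at paths cofinal with $\rho$. The cofinality classes are dense because $\varphi^t$ is minimal. So $X$ is minimal by (2). It is exceptional, since there are uncountably many classes and its points are nonhorocyclic.

Let $\hat X\subset T^1\Sigma$ correspond to $X$. The map $(\rho,s)\mapsto h^sv_\rho$ is a local homeomorphism $\PP\times\R\to\hat X$. There are no periodic orbits, so by (2) it is injective on $\PP\times\{0\}$. By compactness it is injective on some $\PP\times(-\epsilon,\epsilon)$. Thus $\{v_\rho\}$ is a Cantor section. By (2), each orbit visits it along a cofinality class in increasing order. Its return map is therefore conjugate to $\Phi$, and Lemma \ref{recon} gives the equivalence.

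Finally, every quasi-minimizer lies in some $g^t\hat X$, and all other orbits are dense in $T^1\Sigma$. So no orbit is closed. \qed

\section{Examples and remarks}

We now justify Remark \ref{rem}. Single thick rays with nonminimal orbit closure already appear in \cite{DFLM,SG1}. In the examples below all quasi-minimizers are thick, by Proposition \ref{model}, and yet there is no minimal set at all. The orders on the edges are arbitrary.

\begin{example}
Take one vertex at each level, and join consecutive vertices by two edges, of costs $0$ and $1$. All paths of finite cost are cofinal. So all finite Busemann functions agree up to constants, and they are maximal.

Let $\rho_0$ be the path of cost $0$, and let $\rho_n$ use the costly edge at level $n$ only. Then
$$p(\rho_n)=e^{1/2}q(\rho_n)\to e^{1/2}p(\rho_0),\qquad p(\rho_n)\in\Gamma p(\rho_0).$$
So $1$ is a delay of every quasi-minimizer, and there is no minimal set.
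\end{example}

\begin{example}
Let $V_n=\{(n,k)\mid0\leq k\leq n\}$. There are three kinds of edges:
\begin{itemize}
\item $(n,k)\to(n+1,k)$, of cost $0$;
\item the \emph{jumps} $(n,0)\to(n+1,n+1)$, of cost $0$;
\item $(n,k)\to(n+1,k-1)$ for $k\geq1$, of cost $1$.
\end{itemize}
A path of finite cost eventually stays in one column $k$. Let $\rho^k$ be the path of cost $0$ which does so, and put $p_k=p(\rho^k)$. Following $\rho^{k+1}$ for a long time and then stepping to column $k$ shows that
$$e^{1/2}p_{k+1}\in\overline{\Gamma p_k}.$$

Suppose that $tp_j\in\overline{\Gamma p_k}$. By Proposition \ref{model}(3) there are paths $\rho_n\to\rho^j$, ending in column $k$, with $e^{c(\rho_n)/2}\to t$. A jump into level $m$ forces a later cost of at least $m-k$. So for large $n$ the path $\rho_n$ makes no jump once it ceases to follow $\rho^j$. Hence $j\geq k$ and $t=e^{(j-k)/2}$.

The case $j=k$ shows that no quasi-minimizer has a nonzero delay. The inequality $j\geq k$ shows that the orbit closure of $e^{1/2}p_{k+1}$ is strictly smaller than that of $p_k$. So again there is no minimal set. Here the reason is that no Busemann function is maximal, and the method of \cite{M,B}, which produces a nonzero delay, cannot apply.
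\end{example}

Both surfaces have $\lambda=1$, so both are limits of surfaces with closed horocycles. Together with the surfaces of Theorem \ref{C}, they show that the equivalences of Corollary \ref{cor}(3) do not extend to all surfaces.

\medskip
Theorem \ref{Bthm} leaves one quantitative point undecided. Let $K(\Sigma)$ be the infimum of the $K$ for which some $K$-deformation has a nonstandard minimal set. We have shown that
$$\lambda(\Sigma)^{-1/2}\leq K(\Sigma)\leq\lambda(\Sigma)^{-1}.$$

\begin{question}
For $0<\lambda(\Sigma)<1$, which values in this interval can $K(\Sigma)$ take?
\end{question}

\begin{thebibliography}{ADMV}

\bibitem[ADMV]{ADMV} F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and A. Verjovsky, \emph{Minimality of the horocycle flow on laminations by hyperbolic surfaces with non-trivial topology}, arXiv:1412.3259.

\bibitem[B]{B} A. Bellis, \emph{On the links between horocyclic and geodesic orbits on geometrically infinite surfaces}, J. \'Ec. polytech. Math. 5 (2018); arXiv:1707.08022.

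\bibitem[D]{D} F. Dal'Bo, \emph{Geodesic and horocyclic trajectories}, Universitext, Springer, 2011.

\bibitem[DFLM]{DFLM} F. Dal'Bo, J. Farre, O. Landesberg and Y. Minsky, \emph{Weaving geodesics and new phenomena in horocyclic dynamics}, arXiv:2510.24609.

\bibitem[E]{E} P. Eberlein, \emph{Horocycle flows on certain surfaces without conjugate points}, Trans. Amer. Math. Soc. 233 (1977), 1--36.

\bibitem[FLM1]{FLM1} J. Farre, O. Landesberg and Y. Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem[FLM2]{FLM2} J. Farre, O. Landesberg and Y. Minsky, \emph{Classification of horocycle orbit closures in $\mathbb Z$-covers}, preprint, 2024.

\bibitem[G]{G} V. Garc\'{\i}a, \emph{Horocyclic and geodesic orbits on geometrically infinite surfaces of variable negative curvature}, arXiv:2305.16538.

\bibitem[GL]{GL} M. Gaye and C. Lo, \emph{Sur l'inexistence d'ensembles minimaux pour le flot horocyclique}, Confluentes Math. 9 (2017).

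\bibitem[GGS]{GGS} T. Giordano, D. Gon\c{c}alves and C. Starling, \emph{Bratteli--Vershik models for partial actions of $\mathbb Z$}, arXiv:1611.04389.

\bibitem[HPS]{HPS} R. Herman, I. Putnam and C. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992), 827--864.

\bibitem[K]{K} M. Kulikov, \emph{The horocycle flow without minimal sets}, C. R. Math. Acad. Sci. Paris 338 (2004), 477--480.

\bibitem[M]{M} S. Matsumoto, \emph{Horocycle flows without minimal sets}, J. Math. Sci. Univ. Tokyo 23 (2016), 661--673; arXiv:1412.0410.

\bibitem[S]{S} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978), 555--565; correction, 32 (1985), 217--220.

\bibitem[SG1]{SG1} A. Sy and M. Gaye, \emph{On the closure of irregular orbits of the horocyclic flow with infinite thinness}, arXiv:2504.20274.

\bibitem[SG2]{SG2} A. Sy and M. Gaye, \emph{Recurrence or non-minimality of the closures of irregular orbits of the horocycle flow with infinite asymptotic fineness}, arXiv:2512.13519.

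\bibitem[V]{V} M. Vuorinen, \emph{Conformal geometry and quasiregular mappings}, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem[W]{W} C. Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., 2014.

\end{thebibliography}

\end{document}
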